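\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\opt}{\textsc{opt}}
\newcommand{\Greedy}{\textsc{Greedy}}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\load}{load}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\vol}{vol}

\title{Greed with Contractions is Asymptotically Optimal\\ for Broadcast in Directed Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In many networks a single transmission reaches several nodes at once. The cheapest way to reach all nodes from one source has been studied under the names \textsc{Quasi-Bipartite Directed Steiner Tree}, \textsc{Minimum Power Broadcast} and \textsc{Minimum Weight Connected Dominating Set}. All three problems contain \textsc{Set Cover}, and it has been open whether they can be approximated equally well. The best known ratios were about $2\ln k$ for the first problem with $k$ terminals, about $2\ln n$ for the second, and about $\min\{1.35\ln n,\,2\ln\Delta\}$ for the third, where $\Delta$ is the maximum degree.

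We give a deterministic polynomial-time algorithm with ratio $\ln\Delta+\Oh(\sqrt{\ln\Delta})$ for all three problems. The leading term is optimal unless $\mathrm{P}=\mathrm{NP}$. For the directed problems, even a ratio of $\Oh(\log\Delta)$ appears to be new. We also show that the integrality gap of the cut relaxation on quasi-bipartite digraphs is $(1+o(1))\ln\Delta$.

We follow the approach that Chauhan, Friedrich, and Rothenberger [FSTTCS 2016] took to dominating sets in scale-free networks: charge each element of an optimal solution the harmonic number of its own degree, and then average. Our main lemma provides such a charge under directed connectivity constraints and arbitrary costs.
\end{abstract}

\section{Introduction}

In a wide variety of networks, one action of a node serves several neighbors. A radio station reaches every station within its range, and a router on a backbone forwards a message along all of its links. A basic design task is to find the cheapest set of such actions that carries a message from a source to every node.

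Several models describe this task. They include weighted connected dominating sets~\cite{GK98}, power assignments in wireless networks~\cite{CKOZ03}, and directed Steiner trees in quasi-bipartite graphs~\cite{HF16,FKS16}. Each of them adds a connectivity requirement to \textsc{Set Cover}, whose approximability is well understood. If all sets have size at most $\Delta$, the greedy algorithm achieves the ratio $H_\Delta\le 1+\ln\Delta$~\cite{Chv79}, and a ratio of $\ln\Delta-\Oh(\ln\ln\Delta)$ is NP-hard~\cite{Tre01}.

The known algorithms for the connected problems do not reach this threshold. Most of them count connected components and show that this number drops geometrically. Such an argument loses a constant factor. It also charges the whole optimum again whenever the number of components has halved, so it yields a logarithm of the size of the network even if all degrees are small.

Chauhan, Friedrich, and Rothenberger~\cite{CFR16} showed the value of a local analysis. They start from the classical bound $\sum_{x\in\opt}H_{\deg(x)+1}$ on the size of a greedy dominating set and do not replace the degrees by their maximum. Their Potential Volume Lemma bounds the average of this potential over the optimum. This gives constant ratios on the power-law bounded networks of Brach, Cygan, {\L}\k{a}cki, and Sankowski~\cite{BCLS16}. Their results concern undirected graphs with unit weights. We prove an inequality of the same form for directed networks with arbitrary costs and use it to determine the approximation threshold of the three problems above.

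\section{Our Contribution}

\paragraph*{A local inequality for directed broadcast}
We work with a common generalization, \textsc{Minimum Broadcast}. A \emph{hyperarc} $e$ has one tail and $|e|$ heads. For its cost $c(e)$ it supplies an arc from the tail to each head. The goal is to make all nodes reachable from a root. Our main lemma, Lemma~\ref{lem:main}, states that for every integer $K\ge1$ an algorithm $\Greedy_K$ finds a solution of cost at most
\[
\Big(1+\frac1K\Big)\sum_{e\in\opt}c(e)H_{|e|}+3(K+1)\,c(\opt).
\]
The resulting ratios are expressed through the increasing function
\[
\rho(h):=h+4\sqrt h+6 .
\]
Note that $\rho(H_\Delta)=\ln\Delta+\Oh(\sqrt{\ln\Delta})$ for $\Delta\ge2$.

\begin{theorem}\label{thm:broadcast}
\textsc{Minimum Broadcast} with hyperarcs of size at most $\Delta$ has a deterministic polynomial-time $\rho(H_\Delta)$-approximation. The polynomial does not depend on $\Delta$.
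\end{theorem}

The algorithm runs two classical procedures on one clock. The first is the greedy algorithm for \textsc{Set Cover}, in the continuous form known from facility location~\cite{JMMSV03}. The second is the cycle contraction algorithm for arborescences of Chu and Liu~\cite{CL65} and Edmonds~\cite{Edm67}, which runs $K$ times slower. Partial solutions with one source per component were used in~\cite{CKOZ03,HF16,FKS16}. Friggstad and Mousavi~\cite{FM23} also distinguish between arcs that enlarge a source and arcs that eliminate it. The new parts are the combination of the two speeds and the analysis, which shows that the optimum pays for the enlargements only a constant number of times.

\begin{table}[t]
\centering\small
\begin{tabular}{lll}
\toprule
\textbf{Problem}&\textbf{Earlier ratio}&\textbf{New ratio}\\
\midrule
Quasi-Bipartite Directed Steiner Tree&$2H_k$ \cite{FKS16}&$(1+o(1))\ln\Delta$ [Thm.~\ref{thm:dst}]\\
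Minimum Power Broadcast&$2\ln n+\Oh(1)$ \cite{CKOZ03}&$(1+o(1))\ln\Delta$ [Thm.~\ref{thm:power}]\\
Minimum Power Strong Connectivity&$2\ln n+\Oh(1)$ \cite{CKOZ03}&$(1+o(1))\ln\Delta$ [Thm.~\ref{thm:power}]\\
Weighted Connected Dominating Set&$(1.35+\varepsilon)\ln n$ \cite{GK99}&$(1+o(1))\ln\Delta$ [Thm.~\ref{thm:cds}]\\
&$2H_\Delta$ \cite{ZRPZTD23}&\\
\bottomrule
\end{tabular}
\caption{Approximation ratios for networks with $n$ nodes and $k$ terminals. We have $\Delta\le k$ in the first row and $\Delta<n$ in the others. By Theorem~\ref{thm:hard}, a ratio of $\ln\Delta-\Oh(\ln\ln\Delta)$ is NP-hard for each problem.}
\label{tab:results}
\end{table}

\medskip\noindent
\textbf{Directed Steiner Tree:}
Given a digraph with nonnegative arc costs, a root $r$ and a set $R\not\ni r$ of $k$ terminals, \textsc{Directed Steiner Tree} (DST) asks for a cheapest set of arcs that contains a path from $r$ to every terminal. The nodes outside $R\cup\{r\}$ are \emph{Steiner nodes}. An instance is \emph{quasi-bipartite} if no arc joins two Steiner nodes. The \emph{cut relaxation} assigns values $z_a\ge0$ to the arcs. It requires a total value of at least $1$ on the arcs entering any node set that contains a terminal but not $r$.

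Hibi and Fujito~\cite{HF16} gave an $\Oh(\log k)$-approximation for quasi-bipartite instances. Friggstad, K\"onemann, and Shadravan~\cite{FKS16} achieved $2H_k$ relative to the cut relaxation. If Steiner nodes have out-degree at most $\Delta$, a minimum arborescence on the terminals gives the ratio $\Delta$. We are not aware of an earlier bound that is independent of $k$ and sublinear in $\Delta$.

\begin{theorem}\label{thm:dst}
Quasi-bipartite DST has a deterministic polynomial-time $\rho(H_\Delta)$-approximation, where $\Delta\ge1$ bounds the out-degrees of the Steiner nodes in some optimal tree. In particular, it has a $(1+o(1))\ln k$-approximation.
\end{theorem}

A second analysis of the same algorithm determines the integrality gap.

\begin{theorem}\label{thm:gap}
On quasi-bipartite digraphs whose Steiner nodes have out-degree at most $\Delta\ge2$, the worst-case integrality gap of the cut relaxation lies between $(1-o(1))\ln\Delta$ and $\ln\Delta+\Oh(\ln^{2/3}\Delta)$.
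\end{theorem}

\medskip\noindent
\textbf{Power Assignment:}
Here every arc $(u,v)$ of a digraph has a requirement $q(u,v)\ge0$. A power assignment $p\colon V\to\mathbb{R}_{\ge0}$ switches this arc on if $p(u)\ge q(u,v)$. \textsc{Minimum Power Broadcast} minimizes $\sum_up(u)$ subject to all nodes being reachable from a given root. \textsc{Minimum Power Strong Connectivity} requires that all nodes reach each other.

Calinescu, Kapoor, Olshevsky, and Zelikovsky~\cite{CKOZ03} obtained the ratio $2\ln n+\Oh(1)$ for both problems. For broadcast with symmetric requirements, the algorithm of Caragiannis, Flammini, and Moscardelli~\cite{CFM13} yields $2\ln\Delta+\Oh(1)$. We need no symmetry.

\begin{theorem}\label{thm:power}
On digraphs of maximum out-degree $\Delta$, \textsc{Minimum Power Broadcast} can be approximated within $\rho(H_\Delta)$ and \textsc{Minimum Power Strong Connectivity} within $\rho(H_\Delta)+1$, in deterministic polynomial time.
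\end{theorem}

\medskip\noindent
\textbf{Connected Dominating Set:}
Given a graph with nonnegative node weights, \textsc{Minimum Weight Connected Dominating Set} (MWCDS) asks for a lightest dominating set that induces a connected subgraph. In \emph{directed} MWCDS we are given a digraph with a root. We seek a lightest set $U$ such that every node can be reached from the root along arcs whose tails lie in $U$.

For undirected graphs with unit weights, the ratio $\ln\Delta+\Oh(1)$ is classical~\cite{GK98,RDJ04}. With weights, Guha and Khuller obtained $3\ln n$~\cite{GK98} and then $(1.35+\varepsilon)\ln n$~\cite{GK99}. In terms of the degree, Zhang, Zhou, Ko, and Du~\cite{ZZKD15} achieved $H_{\Delta+1}+2H_{\Delta-1}$. Zhou et al.~\cite{ZRPZTD23} improved this to $2H_\Delta$.

\begin{theorem}\label{thm:cds}
MWCDS on graphs of maximum degree $\Delta$ and directed MWCDS on digraphs of maximum out-degree $\Delta$ have deterministic polynomial-time $\rho(H_\Delta)$-approximations.
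\end{theorem}

Since our inequality is local, the volume argument of~\cite{CFR16} applies to it. On scale-free networks it removes the dependence on $\Delta$, which may be polynomial in $n$ there. The PLB-U property is recalled in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:plb}
Consider digraphs with node weights in $[1,W]$ whose out-degrees have the PLB-U property with parameters $\beta>2$, $c_1>0$ and $t\ge0$. On these, directed MWCDS can be approximated within $\rho(1+\ln(2\Lambda W))$, where $\Lambda$ depends only on $\beta$, $c_1$ and $t$.
\end{theorem}

Finally, Section~\ref{sec:hardness} transfers the known hardness of \textsc{Set Cover} to all problems in Table~\ref{tab:results}. Together with the theorems above, this settles the leading term of their approximability. We do not determine the second-order term, and our gain over the ratio $2H_\Delta$ for undirected MWCDS appears only for large $\Delta$.

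\section{Preliminaries and Notation}\label{sec:prelim}

We write $H_j=\sum_{i=1}^j1/i$, with $H_0=0$. All costs are nonnegative rationals, and all networks have at least two nodes. An arc $(u,v)$ \emph{enters} a set $S$ if $u\notin S$ and $v\in S$. An \emph{arborescence} of a node set is a tree on exactly these nodes that is directed away from its root. Arborescences of minimum cost can be computed in polynomial time~\cite{CL65,Edm67}.

\begin{definition}[\textsc{Minimum Broadcast}]
An instance consists of a set $V$ of $n$ nodes, a root $r\in V$ and a list $E$ of hyperarcs. A hyperarc $e=(u,X)$ has a tail $\tail(e)=u\in V$, a nonempty set of heads $X\subseteq V\setminus\{u\}$, a size $|e|=|X|$ and a cost $c(e)$. It \emph{supplies} the arcs $(u,v)$ with $v\in X$, and it \emph{enters} a set if one of these arcs does. A set $F\subseteq E$ is \emph{feasible} if every node is reachable from $r$ along arcs supplied by $F$. The goal is a feasible set $\opt$ that minimizes $c(F)=\sum_{e\in F}c(e)$.
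\end{definition}

We assume that $E$ is feasible. The \emph{price} $w(u,v)$ of an arc is the smallest cost of a hyperarc that supplies it, and $\infty$ if there is none. The price of a path or a tree is the sum of the prices of its arcs.

\begin{definition}[Fractional solution]
A vector $x\in\mathbb{R}_{\ge0}^E$ is a \emph{fractional solution} if $\sum_{e\text{ enters }S}x_e\ge1$ for every nonempty $S\subseteq V\setminus\{r\}$.
\end{definition}

\begin{definition}[PLB-U~\cite{BCLS16,CFR16}]
The out-degrees of an $n$-node digraph have the PLB-U property with parameters $\beta$, $c_1$ and $t$ if, for each integer $i\ge0$, at most
\[
c_1n(t+1)^{\beta-1}\sum_{j=2^i}^{2^{i+1}-1}(j+t)^{-\beta}
\]
nodes have out-degree in $[2^i,2^{i+1})$.
\end{definition}

The \emph{volume} $\vol(U)$ of a node set $U$ is the sum of the out-degrees of its nodes.

\section{Greedy with Contractions}\label{sec:algorithm}

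Fix an integer $K\ge1$. The algorithm maintains the following objects.
\begin{itemize}
\item A time $\lambda$ and a set $B\subseteq E$ of \emph{bought} hyperarcs.
\item A partition of $V$ into \emph{clusters}. Each cluster has a distinguished node, its \emph{center}. The set $\{r\}$ is always a cluster.
\item For some clusters other than $\{r\}$, a \emph{parent arc} that enters the cluster and is supplied by $B$. The parent arcs organize the clusters into a forest of rooted trees.
\item Values $y_S\ge0$ for sets $S\subseteq V$. Only present or former clusters have positive values.
\end{itemize}
A cluster other than $\{r\}$ is \emph{active} if it has no parent arc. Thus the top cluster of each tree is either $\{r\}$ or active. The \emph{territory} $D(C)$ of an active cluster $C$ is the union of all clusters in its tree. Distinct active clusters have disjoint territories.

A hyperarc $e$ \emph{serves} an active cluster $C$ if it has a head in $C$ and $\tail(e)\notin D(C)$. We write $j(e)$ for the number of active clusters that $e$ serves. The \emph{load} of an arc is
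\[
\load(u,v)=\sum_{S:\ u\notin S,\ v\in S}y_S ,
\]
and the arc is \emph{tight} if $\load(u,v)=w(u,v)$.

\begin{algorithm}[t]
\caption{$\Greedy_K$}\label{alg:greedy}
\begin{algorithmic}[1]
\State $\lambda\gets0$, $y\gets0$, $B\gets\emptyset$; all clusters are singletons without parent arcs
\While{there is an active cluster}
 \If{some $e\in E$ has $j(e)\ge1$ and $c(e)\le K\lambda\, j(e)$}\Comment{\textsc{Buy}}
  \State add $e$ to $B$
  \State give every cluster served by $e$ a parent arc supplied by $e$
 \ElsIf{a tight arc $(u,v)$ enters an active $C$ with $u\in D(C)$}\Comment{\textsc{Merge}}
  \State let $C=C_0,C_1,\dots,C_m$ be the forest path from $C$ to the cluster of $u$
  \State replace these clusters by their union, which is active and has the center of $C$
 \Else\Comment{\textsc{Grow}}
  \State raise $\lambda$ and $y_C$ for all active $C$ at unit rate until \textsc{Buy} or \textsc{Merge} applies
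 \EndIf
\EndWhile
\State let $w'(u,v)=0$ if $B$ supplies $(u,v)$, and $w'(u,v)=w(u,v)$ otherwise
\State compute an arborescence $A$ of $V$ with root $r$ that minimizes $w'(A)$
\State \Return $B$ together with a cheapest hyperarc for each arc of $A$ not supplied by $B$
\end{algorithmic}
\end{algorithm}

The procedure is given as Algorithm~\ref{alg:greedy}. A \textsc{Buy} step attaches some trees to a different tree. A \textsc{Merge} step contracts a path that starts at the top of a tree, while all other clusters keep their parent arcs. Hence both steps preserve the forest structure. By $\Greedy$ we denote the algorithm that runs $\Greedy_K$ for $K=1,\dots,n$ and returns the cheapest result.

\begin{lemma}\label{lem:time}
Throughout $\Greedy_K$, every arc satisfies $\load(u,v)\le w(u,v)$. The algorithm returns a feasible set in polynomial time.
\end{lemma}
\begin{proof}
The load of $(u,v)$ grows at unit rate while the arc enters an active cluster, and it is constant otherwise. In particular, $\load(u,v)\le\lambda$. Suppose a tight arc $(u,v)$ enters an active cluster $C$. If $u\in D(C)$, the condition of \textsc{Merge} holds. Otherwise a cheapest hyperarc $e$ supplying $(u,v)$ serves $C$. Then $c(e)=\load(u,v)\le\lambda\le K\lambda j(e)$, so the condition of \textsc{Buy} holds. Thus no load is raised beyond the price.

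Since $E$ is feasible, each active cluster is entered by an arc of finite price. Therefore each \textsc{Grow} step lasts at most $\max_ec(e)$. A \textsc{Buy} step reduces the number of active clusters, a \textsc{Merge} step reduces the number of clusters, and neither number ever increases. So there are $\Oh(n)$ steps.

Scale the costs to integers. A \textsc{Grow} step that starts at time $\lambda$ ends at a time of the form $c(e)/(Kj(e))$ or $\lambda+w(u,v)-\load(u,v)$. By induction, all times and values between steps are multiples of $1/(K\cdot n!)$, so they have polynomial length. The output is feasible because it supplies $A$.
\end{proof}

Each node $s\ne r$ starts as the center of an active cluster. This cluster may grow through \textsc{Merge} steps, until it receives a parent arc in a \textsc{Buy} step. We say that $s$ \emph{retires} in this step, and we denote its time by $\tau(s)$. Afterwards $s$ is never again the center of an active cluster.

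We call a time \emph{regular} if it lies in the interior of a \textsc{Grow} step. Only finitely many times of the run are not regular, and all integrals below are taken over the regular times. For regular $\lambda<\tau(s)$, let $C_\lambda(s)$ be the active cluster with center $s$. Let $j_\lambda(e)$ be the value of $j(e)$ at time $\lambda$, and let $a(\lambda)$ be the number of active clusters. With the final values of $y$, we define
\begin{equation}\label{eq:Y}
Y:=\sum_Sy_S=\int a(\lambda)\,\mathrm d\lambda=\sum_{s\ne r}\tau(s).
\end{equation}

\begin{lemma}\label{lem:cost}
The solution of $\Greedy_K$ costs at most $(K+1)Y$.
\end{lemma}
\begin{proof}
When $e$ is bought at time $\lambda$, exactly $j(e)$ centers retire and $c(e)\le K\lambda j(e)$. Hence $c(B)\le K\sum_s\tau(s)=KY$.

It remains to show $w'(A)\le Y$, which is the usual argument for the contraction algorithm. We claim the following invariant. For every cluster $C$ and every $v\in C$, there is an arborescence of $C$ with root $v$ whose $w'$-cost is at most
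\[
\sum_{S\subseteq C,\ v\notin S}y_S .
\]
This holds for singletons, and \textsc{Buy} and \textsc{Grow} steps preserve it.

Consider a \textsc{Merge} step on $C_0,\dots,C_m$. Let $a_0$ be the tight arc, and for $i\ge1$ let $a_i$ be the parent arc of $C_i$. These arcs join the clusters into a directed cycle. Let $v_i\in C_i$ be the head of $a_i$. For $i\ge1$ we have $w'(a_i)=0$. Every set of positive value that contains $v_0$ is a subset of $C_0$, so
\[
w'(a_0)\le w(a_0)=\load(a_0)=\sum_{S\subseteq C_0,\ v_0\in S}y_S .
\]
Thus, for every $i$, the arc $a_i$ and the arborescence of $C_i$ with root $v_i$ together cost at most $\sum_{S\subseteq C_i}y_S$. Given a root $v\in C_\ell$, take these pieces for all $i\ne\ell$ and add the arborescence of $C_\ell$ with root $v$. The result is an arborescence of the union with root $v$, and it obeys the claimed bound.

At the end, all clusters belong to the tree of $\{r\}$. For every other cluster, take its parent arc and the arborescence rooted at the head of that arc. This gives an arborescence of $V$ with $w'$-cost at most $Y$.
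\end{proof}

We need two more facts. The first is the harmonic charge familiar from \textsc{Set Cover}.

\begin{lemma}\label{lem:harmonic}
For every $e\in E$ and every integer $d\ge0$,
\[
\int\min\{d,j_\lambda(e)\}\,\mathrm d\lambda\le\frac{c(e)H_d}{K}.
\]
\end{lemma}
\begin{proof}
At a regular time \textsc{Buy} does not apply, so $j_\lambda(e)\ge i\ge1$ implies $\lambda<c(e)/(Ki)$. The times with $j_\lambda(e)\ge i$ therefore have measure at most $c(e)/(Ki)$. Now sum over $i=1,\dots,d$.
\end{proof}

The second says that an active cluster contains every node that is close to its center.

\begin{lemma}\label{lem:distance}
Let $\lambda<\tau(s)$ be regular, let $u\notin C_\lambda(s)$, and let $P$ be a path from $u$ to $s$. Then $\lambda\le w(P)$.
\end{lemma}
\begin{proof}
For each regular $\lambda'\le\lambda$, the cluster $C_{\lambda'}(s)\subseteq C_\lambda(s)$ contains $s$ but not $u$, so some arc of $P$ enters it. Hence the loads on $P$ sum to at least $\lambda$. By Lemma~\ref{lem:time} they sum to at most $w(P)$.
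\end{proof}

\section{Approximation Guarantees}\label{sec:approx}

\subsection*{Analysis of the Greedy Algorithm}

We first prove the main lemma and then derive the guarantee for each problem from it.

\begin{lemma}[Local Charging Lemma]\label{lem:main}
Let $F\subseteq E$ be feasible, and let $T$ be an arborescence of $V$ with root $r$ that is supplied by $F$. Assign each arc of $T$ to a hyperarc of $F$ that supplies it, and let $d_e\le|e|$ be the number of arcs assigned to $e$. Then the solution of $\Greedy_K$ costs at most
\[
\Big(1+\frac1K\Big)\sum_{e\in F}c(e)H_{d_e}+3(K+1)\,c(F).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:cost} it suffices to show
\begin{equation}\label{eq:goal}
Y\le\frac1K\sum_{e\in F}c(e)H_{d_e}+3c(F).
\end{equation}
Arcs with distinct tails are assigned to distinct hyperarcs. Therefore
\begin{equation}\label{eq:tails}
\text{every set of arcs of $T$ with distinct tails has price at most $c(F)$.}
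\end{equation}

We use the standard decomposition of a tree into longest paths. Let $\hgt(v)$ be the largest price of a path in $T$ that starts at $v$. At each inner node $u$, choose one outgoing arc $(u,v)$ of $T$ that maximizes $w(u,v)+\hgt(v)$ and call it \emph{heavy}. The other arcs of $T$ are \emph{light}. The heavy arcs form node-disjoint paths, and following them from $v$ to a leaf gives a path of price $\hgt(v)$. By~\eqref{eq:tails}, the heavy arcs have total price at most $c(F)$.

If a light arc leaves $u$, let $(u,v_u)$ be a light arc that maximizes $w(u,v_u)+\hgt(v_u)$, and let $\sigma(u)$ be this maximum. Otherwise let $\sigma(u)=0$. By~\eqref{eq:tails}, the arcs $(u,v_u)$ have total price at most $c(F)$. The nodes $v_u$ are distinct and none of them is entered by a heavy arc. So the heavy paths starting at them are disjoint, and $\sum_u\hgt(v_u)\le c(F)$. Together,
\begin{equation}\label{eq:sigma}
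\sum_{u\in V}\sigma(u)\le2c(F).
\end{equation}

Now fix a regular time $\lambda$. Let $C$ be an active cluster with center $s$. Since $r\notin C$, the path from $r$ to $s$ in $T$ has an arc that enters $C$. Let $(u,v)$ be the last such arc. We give $C$ one of three types.

\emph{Type 1: $u\notin D(C)$.}
The hyperarc $e$ to which $(u,v)$ is assigned serves $C$. Different clusters choose different arcs, so $e$ arises for at most $\min\{d_e,j_\lambda(e)\}$ clusters. By Lemma~\ref{lem:harmonic}, the number of clusters of type~1 integrates to at most $\frac1K\sum_{e\in F}c(e)H_{d_e}$.

\emph{Type 2: $u\in D(C)$ and $(u,v)$ is heavy.}
Each such cluster raises the load of a different heavy arc at unit rate. By Lemma~\ref{lem:time}, the number of clusters of type~2 integrates to at most the total price of the heavy arcs. This is at most $c(F)$.

\emph{Type 3: $u\in D(C)$ and $(u,v)$ is light.}
The path from $u$ to $s$ in $T$ has price at most $w(u,v)+\hgt(v)\le\sigma(u)$. Since $u\notin C$, Lemma~\ref{lem:distance} gives $\lambda\le\sigma(u)$. Territories are disjoint, so $u$ determines $C$. Hence there are at most $|\{u:\sigma(u)\ge\lambda\}|$ clusters of type~3. By~\eqref{eq:sigma}, this number integrates to at most $2c(F)$.

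Adding the three bounds and using~\eqref{eq:Y} proves~\eqref{eq:goal}.
\end{proof}

\begin{corollary}\label{cor:average}
In the setting of Lemma~\ref{lem:main}, let $h\ge1$ satisfy $\sum_{e\in F}c(e)H_{d_e}\le h\cdot c(F)$. Then the solution of $\Greedy$ costs at most $\rho(h)\,c(F)$.
\end{corollary}
\begin{proof}
Since $d_e\le n$ and $\rho$ is increasing, we may assume $h\le H_n$. Then $K=\lceil\sqrt{h/3}\,\rceil$ lies between $1$ and $n$. For this $K$, Lemma~\ref{lem:main} gives the factor
\[
h+\frac hK+3K+3\le h+2\sqrt{3h}+6\le\rho(h).\qedhere
\]
\end{proof}

Theorem~\ref{thm:broadcast} is the case $F=\opt$ and $h=H_\Delta$.

\subsection{Directed Steiner Tree}

Let $G$ be a quasi-bipartite instance. We may delete loops, arcs into $r$, all but the cheapest of parallel arcs, and Steiner nodes without outgoing arcs. Then every Steiner node has out-degree between $1$ and $k$.

We construct a broadcast instance with root $r$. Its nodes are $r$, the terminals, and a new node $v_p$ for each arc $(p,v)$ that leaves a Steiner node $p$. Each arc of $G$ becomes one hyperarc of the same cost:
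\begin{itemize}
\item an arc $(u,v)$ inside $R\cup\{r\}$ becomes $(u,\{v\})$;
\item an arc $(u,p)$ into a Steiner node becomes $(u,\{v_p:(p,v)\text{ is an arc}\})$;
\item an arc $(p,v)$ out of a Steiner node becomes $(v_p,\{v\})$.
\end{itemize}
For each new node $v_p$ we also add an \emph{auxiliary} hyperarc $(v,\{v_p\})$ of cost $0$.

\begin{lemma}\label{lem:reduction}
\begin{enumerate}[(i)]
\item A set of arcs of $G$ connects $r$ to all terminals if and only if its hyperarcs, together with the auxiliary ones, form a feasible set.
\item Every solution $z$ of the cut relaxation yields a fractional solution of the same cost.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) In a path of $G$ from $r$ to a terminal, replace each segment $u,p,v$ by $u,v_p,v$. This shows that the terminals stay reachable, and the auxiliary hyperarcs then reach the new nodes. Conversely, the only arc that leaves $v_p$ leads to $v$. So a simple path from $r$ to a terminal uses no auxiliary hyperarc, and it translates back into a walk in $G$.

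(ii) Give each hyperarc the value of its arc, and give the auxiliary hyperarcs the value $1$. Let $S$ be a nonempty node set with $r\notin S$. If $S$ contains some $v_p$ but not $v$, an auxiliary hyperarc enters $S$. Otherwise $S$ contains a terminal. Then the arcs of $G$ that enter
\[
U=(S\cap R)\cup\{p: v_p\in S\text{ for some }v\}
\]
have total value at least $1$. For arcs $(u,v)$ and $(u,p)$ that enter $U$, the corresponding hyperarc enters $S$ by the definition of $U$. If $(p,v)$ enters $U$, then $v_p\notin S$ and $v\in S$, so its hyperarc enters $S$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dst}]
Let $T^*$ be the optimal tree from the statement, and let $F$ consist of its hyperarcs and the auxiliary ones. We obtain an arborescence $T$ from $T^*$ by replacing each segment $u,p,v$ by $u,v_p,v$ and attaching each remaining node $v_p$ to $v$. For the hyperarc of an arc $(u,p)$, the number $d_e$ is the out-degree of $p$ in $T^*$. For all other hyperarcs $d_e\le1$. By Corollary~\ref{cor:average}, $\Greedy$ finds a feasible set of cost at most $\rho(H_\Delta)\,c(T^*)$. By Lemma~\ref{lem:reduction}(i), the corresponding arcs solve the DST instance at the same cost.
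\end{proof}

\subsection{Power Assignment}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
For each node $u$ and each requirement $\ell$ of an arc leaving $u$, create the hyperarc $(u,\{v:q(u,v)\le\ell\})$ of cost $\ell$. Its size is at most $\Delta$. A feasible power assignment yields a feasible set of no larger cost, by taking at each node the most expensive hyperarc that its power allows, if there is one. Conversely, a feasible set yields a power assignment of no larger cost, by giving each node the largest cost among its chosen hyperarcs, or $0$ if there is none. So the claim on broadcast follows from Theorem~\ref{thm:broadcast}.

For strong connectivity we use the standard combination of two trees, as in~\cite{CKOZ03}. Fix any root $r$. An optimal assignment is feasible for broadcast from $r$. It also switches on a spanning tree directed towards $r$. Each node has at most one outgoing arc in such a tree, so the total requirement of the tree is at most the optimal power. We compute a tree directed towards $r$ of minimum total requirement and raise the powers of our broadcast solution to switch it on. This adds at most $1$ to the ratio.
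\end{proof}

\subsection{Connected Dominating Set}

\begin{proof}[Proof of Theorem~\ref{thm:cds}]
In the directed problem, create one hyperarc for each node $u$ of positive out-degree. Its tail is $u$, its heads are the out-neighbors of $u$, and its cost is the weight of $u$. Nodes of out-degree $0$ are never needed in a solution. A set of hyperarcs is feasible exactly if its tails form a solution, so Theorem~\ref{thm:broadcast} applies.

In an undirected graph, replace each edge by two opposite arcs. The solutions of the directed problem with root $r$ are then exactly the connected dominating sets that contain $r$. We try every root and keep the best result.
\end{proof}

On power-law bounded networks we bound the average degree of the optimum by a volume argument, following~\cite{CFR16}.

\begin{proof}[Proof of Theorem~\ref{thm:plb}]
Put $c'=c_1(t+1)^{\beta-1}$. The nodes with out-degree in $[2^i,2^{i+1})$ have volume at most
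\[
2^{i+1}\cdot c'n\cdot2^i\cdot2^{-i\beta}=2c'n\,2^{-i(\beta-2)}.
\]
Let $\Lambda\ge1$ be the smallest power of two with $\Lambda^{\beta-2}\ge8c'/(1-2^{2-\beta})$. Summing the geometric series shows that the nodes of out-degree at least $\Lambda$ have volume at most $n/4$.

Let $U$ be an optimal solution and $F$ its set of hyperarcs. Every node other than the root is an out-neighbor of a node in $U$, so $\vol(U)\ge n-1\ge n/2$. Hence
\[
\vol(U)\le\Lambda|U|+\frac n4\le\Lambda|U|+\frac{\vol(U)}2,
\]
that is, $\vol(U)\le2\Lambda|U|$. As the weights lie in $[1,W]$, we get $\sum_{e\in F}c(e)|e|\le2\Lambda W\,c(F)$. By concavity of the logarithm,
\[
\sum_{e\in F}c(e)H_{|e|}\le\sum_{e\in F}c(e)(1+\ln|e|)\le\big(1+\ln(2\Lambda W)\big)\,c(F).
\]
The claim follows from Corollary~\ref{cor:average}.
\end{proof}

\section{The Integrality Gap}\label{sec:gap}

A fractional solution does not provide a single tree that we could split into heavy and light arcs. We use the history of the \textsc{Merge} steps instead.

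\subsection{Upper Bound}

\begin{lemma}\label{lem:fractional}
For every fractional solution $x$, the solution of $\Greedy_K$ costs at most
\[
\Big(1+\frac1K\Big)^2\sum_{e\in E}x_ec(e)\big(H_{|e|}+K(2K+3)\big).
\]
\end{lemma}
\begin{proof}
Form a flow network on $V\cup E$. For each $e\in E$ it has an arc of capacity $x_e$ from $\tail(e)$ to $e$, and arcs of infinite capacity from $e$ to its heads. Let $s\in V\setminus\{r\}$ and consider a finite cut between $r$ and $s$. If $S$ is the part of $V$ on the side of $s$, the cut contains the arc of capacity $x_e$ for every $e$ that enters $S$. So its capacity is at least $1$, and there is a unit flow from $r$ to $s$. Decomposing this flow gives a random simple path $P_s$ from $r$ to $s$ in $V$ with two properties:
\begin{itemize}
\item each arc of $P_s$ is labeled with a hyperarc that supplies it;
\item each label $e$ occurs at most once, and it occurs with probability at most $x_e$.
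\end{itemize}
These paths are used only in the analysis. The run of the algorithm does not depend on them.

For regular $\lambda<\tau(s)$, the \emph{current arc} of $s$ is the last arc of $P_s$ whose tail lies outside $C_\lambda(s)$. This arc enters $C_\lambda(s)$, so its load grows while it is current. Together with Lemma~\ref{lem:time} and the fact that the cluster of $s$ only grows, this gives:
\begin{enumerate}[(a)]
\item an arc with label $e$ is current for a total time of at most $c(e)$;
\item a current arc stays current until its tail joins the cluster of $s$ or $s$ retires.
\end{enumerate}

Put $L=2K+2$. By~\eqref{eq:Y}, the pairs $(s,\lambda)$ with $\lambda<\tau(s)$ have total measure $Y$. Consider such a pair, and let $u$ and $e$ be the tail and the label of its current arc. We put the pair into the first of the following cases that applies, and we bound the expected measure of each case.

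\emph{Case 1: $u\notin D(C_\lambda(s))$.}
Then $e$ serves $C_\lambda(s)$. For fixed $e$ and $\lambda$ there are $j_\lambda(e)\le|e|$ such centers $s$, and each of them uses the label $e$ with probability at most $x_e$. By Lemma~\ref{lem:harmonic}, the expected measure is at most $\frac1K\sum_ex_ec(e)H_{|e|}$.

\emph{Case 2: $\lambda\le Lc(e)$.}
For fixed $e$ and $\lambda$, at most one territory contains $\tail(e)$, so $s$ is determined. The expected measure is at most $L\sum_ex_ec(e)$.

In all remaining cases we have $u\in D(C_\lambda(s))\setminus C_\lambda(s)$ and $Lc(e)<\tau(s)$.

\emph{Case 3: $u$ does not join the cluster of $s$ before $s$ retires.}
By~(b), at most one arc of $P_s$ falls into this case. By~(a), it is current for a time of at most $c(e)<\tau(s)/L$. The measure is at most $Y/L$.

For the last two cases, let $Q$ be the cluster of $u$ at time $\lambda$ and let $b$ be its center. The cluster $Q$ is not active and lies in the territory of $s$. It stays in this territory until $s$ retires, and every \textsc{Merge} step involves the top cluster of its tree. Since $u$ joins the cluster of $s$ before $s$ retires, the next \textsc{Merge} step that involves $Q$ merges it into the cluster of $s$. We say that $s$ \emph{absorbs} $b$. Each node is absorbed at most once, because it is no longer a center afterwards. Moreover, if $s$ absorbs $b$, then $\tau(b)\le\tau(s)$.

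\emph{Case 4: $Lc(e)\le\tau(b)$.}
The node $b$ determines $s$. By~(b), the arc stays current until $b$ is absorbed, so at most one arc of $P_s$ falls into this case with this $b$. By~(a), it is current for a time of at most $c(e)\le\tau(b)/L$. Summing over $b$ shows that the measure is at most $Y/L$.

\emph{Case 5: $\tau(b)<Lc(e)<\tau(s)$.}
Fix $e$. Let $z_0,z_1,\dots$ be the distinct centers that the cluster containing $\tail(e)$ has during the run, in this order. Then $z_{i+1}$ absorbs $z_i$, so $\tau(z_0)\le\tau(z_1)\le\cdots$. We have $(b,s)=(z_i,z_{i+1})$ for some $i$, and at most one index satisfies $\tau(z_i)<Lc(e)<\tau(z_{i+1})$. Hence $e$ determines $s$. By~(a), the expected measure is at most $\sum_ex_ec(e)$.

Adding the five cases gives
\[
Y\le\sum_{e\in E}x_ec(e)\Big(\frac{H_{|e|}}K+L+1\Big)+\frac{2Y}L .
\]
We have $L+1=2K+3$ and $1-2/L=K/(K+1)$. Solving for $Y$ and applying Lemma~\ref{lem:cost} completes the proof.
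\end{proof}

\subsection{Lower Bound}

The lower bound already holds for \textsc{Set Cover}. We include the standard random construction for completeness.

\begin{lemma}\label{lem:gaplow}
For every integer $g\ge3$ and every sufficiently large $k$, there is a quasi-bipartite instance with $k$ terminals whose integrality gap is at least $(1-2/g)\ln k$.
\end{lemma}
\begin{proof}
Take $gk$ Steiner nodes, each with an arc of cost $1$ from the root. Every terminal independently chooses a uniformly random set of $k$ Steiner nodes and receives an arc of cost $0$ from each of them. The value $1/k$ on the arcs leaving the root and $1$ on all other arcs is feasible for the cut relaxation, and it costs $g$.

Let $m=\lfloor(g-2)\ln k\rfloor$. A fixed set of $m$ Steiner nodes misses a given terminal with probability
\[
\prod_{i=0}^{m-1}\Big(1-\frac k{gk-i}\Big)=\Big(1-\frac1g-o(1)\Big)^m\ge k^{-1+1/(g-1)-o(1)},
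\]
where we used $(1-1/g)^{g-1}\ge\exp(-1)$. So this set reaches all terminals with probability at most $\exp(-k^{1/(g-1)-o(1)})$. There are at most $(gk)^m=\exp(\Oh(\ln^2k))$ such sets. By the union bound, there is an instance in which every solution costs at least $m+1\ge(g-2)\ln k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The instance of Lemma~\ref{lem:reduction} has hyperarcs of size at most $\Delta$. Lemma~\ref{lem:fractional} with $K=\lceil H_\Delta^{1/3}\rceil$ bounds the gap by $H_\Delta+\Oh(H_\Delta^{2/3})$. For the lower bound, apply Lemma~\ref{lem:gaplow} with $k=\Delta$ and an arbitrarily large constant $g$.
\end{proof}

\section{Hardness of Approximation}\label{sec:hardness}

It remains to check that the leading term of our ratios cannot be improved. We rely on the following result.

\begin{theorem}[Trevisan~\cite{Tre01}]\label{thm:trevisan}
There is a constant $\gamma$ such that, for every sufficiently large $d$, \textsc{Set Cover} with sets of size at most $d$ cannot be approximated within $\ln d-\gamma\ln\ln d$ in polynomial time unless $\mathrm P=\mathrm{NP}$.
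\end{theorem}

The embeddings below are the usual ones, arranged so that the degrees stay bounded.

\begin{theorem}\label{thm:hard}
There is a constant $\gamma'$ such that, for every sufficiently large $\Delta$, none of the problems in Table~\ref{tab:results} can be approximated within $\ln\Delta-\gamma'\ln\ln\Delta$ in polynomial time unless $\mathrm P=\mathrm{NP}$.
\end{theorem}
\begin{proof}
Take a \textsc{Set Cover} instance with sets of size at most $\Delta-1$, and create one node for each set. In each construction below, a cover gives a solution whose cost is the size of the cover. Conversely, every solution gives a cover whose size is at most its cost. The claim then follows from Theorem~\ref{thm:trevisan}.

\emph{Directed Steiner Tree.}
The set nodes are the Steiner nodes and the elements are the terminals. The root has an arc of cost $1$ to each set node, and each set node has arcs of cost $0$ to its elements.

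\emph{Power Assignment.}
Take a directed path that starts at the root and has one node for each set, with an arc from this node to its set node. These arcs have requirement $0$. Each set node has arcs of requirement $1$ to its elements. For strong connectivity, add an arc of requirement $0$ from every other node to the root. All out-degrees are at most $\Delta$. An assignment is feasible exactly if the set nodes with power at least $1$ form a cover.

\emph{Connected Dominating Set.}
For each element, create a path with one node for every set that contains the element, and join this node to its set node. Create one more path in the same way, with one node for every set. Extend each path at one end by a node of degree $1$. The set nodes have weight $1$ and all other nodes have weight $0$. The maximum degree is at most $\Delta$.

A cover together with all path nodes is a connected dominating set. Conversely, a connected dominating set meets every path, since it dominates the nodes of degree $1$. The paths are joined only through set nodes. So for each element, the solution contains a set node adjacent to the path of that element, and its set nodes form a cover.
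\end{proof}

\end{document}
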